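\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fself}{\cF_{\rm self}}
\newcommand{\Mext}{M_{\rm ext}}
\newcommand{\df}{\mathrel{:=}}
\newcommand{\secref}[1]{\S\ref{#1}}

\title{\bfseries Long-Range Forces between Black Holes\\ beyond Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In two-derivative theories of gravity, gauge fields and moduli, two copies of a static spherically symmetric black hole are known to attract at long range unless the surface gravity or the horizon area vanishes, in which case the force is zero. I remove the assumption of spherical symmetry, in every dimension $d\ge4$, for all theories whose couplings obey a pointwise convexity condition. In these theories a static black hole of any shape attracts its copy at least as strongly as the spherical formula predicts, and a static quasiextremal black hole has vanishing self-force. If the gauge couplings also vary no faster than the heterotic dilaton coupling, rotating black holes are strictly self-attractive, even at zero temperature. Some condition on the couplings is unavoidable: in a non-convex theory I construct explicit static black holes, extremal and non-extremal, that repel their copies.
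\end{abstract}

\tableofcontents

\section{Introduction}

Two distant black holes interact through gravity, gauge fields and moduli. The sign of the net force between identical copies (the ``self-force'') is the subject of the Repulsive Force Conjecture~\cite{Palti,HRR}, a relative of the Weak Gravity Conjecture~\cite{AMNV}. For a black hole of mass $M$, electric charge $Q_a$ and scalar charge $\mu_i$, the coefficient of this force is
\begin{equation} \label{eqn:self}
\Fself = f^{ab}Q_aQ_b - G^{ij}\mu_i\mu_j - k_N M^2\,, \qquad k_N \df \frac{d-3}{d-2}\,\kappa_d^2\,,
\end{equation}
where $f_{ab}$ is the gauge kinetic matrix and $G_{ij}$ is the metric on moduli space.

Heidenreich~\cite{Heidenreich} showed that static spherically symmetric black holes in a general two-derivative theory satisfy
\begin{equation} \label{eqn:spherical}
\Fself = -\frac{(\kappa A)^2}{k_N}\,,
\end{equation}
with $\kappa$ the surface gravity and $A$ the horizon area. Thus non-extremal black holes are self-attractive, and \emph{quasiextremal} ones, for which $\kappa A=0$, have no self-force. The four-dimensional identity goes back to~\cite{BMG,GKK}, see also~\cite{VanRiet}.

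Equation~\eqref{eqn:spherical} is a first integral of a system of radial equations, so it says nothing about a black hole that is distorted or rotating. The extensions known to me rely on special couplings. Heusler~\cite{Heusler} derived it for non-rotating black holes in Einstein-Maxwell and Einstein-Maxwell-axion-dilaton theory from the hidden symmetries of these models, see~\cite{CCH} for a review. For electric black holes coupled to a single dilaton, uniqueness theorems reduce the non-degenerate static case to the spherical one~\cite{MarsSimon,GIS}. A generic theory has no hidden symmetry, and non-spherical static black holes have been found numerically for other couplings~\cite{HRSF}. Work on derivative corrections to the self-force~\cite{CJLMT,EH} starts from~\eqref{eqn:spherical}, and~\cite{EH} points to the removal of the symmetry assumption as an open problem.

\bigskip

In this paper I remove that assumption for a class of theories that I call \emph{convex}. They are defined by a pointwise inequality~\eqref{eqn:convex} on $G_{ij}$, $f_{ab}$ and their first two derivatives. With one gauge field, it says that the moduli space has non-positive curvature and that the logarithm of the gauge coupling is a convex function. The class also contains multi-field models depending on arbitrary convex functions, and the electric sectors of maximal and half-maximal supergravity in $d\ge5$. I will show the following.
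\begin{enumerate}
\item In a convex theory, static black holes with any shape, horizon topology and number of horizon components satisfy
\begin{equation} \label{eqn:main}
\Fself \le -\frac{(\sigma+\rho)^2}{k_N}\,, \qquad \sigma \df \sum_{\text{components}} \kappa A\,,
\end{equation}
with $\rho=0$. If the gauge couplings also obey the gradient bound~\eqref{eqn:gradient}, the same inequality holds for rotating black holes. Here $\rho$ is the integral~\eqref{eqn:rho}, which is positive whenever the angular momentum is nonzero. All static spherical black holes and all vacuum black holes saturate~\eqref{eqn:main}.
\item In a convex theory, a static quasiextremal black hole with a connected horizon (and a spin structure) has $\Fself=0$ exactly. This includes singular limits of smooth solutions.
\item Without convexity both statements can fail. There are theories with one gauge field and a flat moduli space that contain smooth static black holes with $\Fself>0$, both at zero and at nonzero temperature.
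\end{enumerate}

The idea is to use the spherical solutions to control all the others. They are generated by a Hamilton-Jacobi function, familiar from the fake superpotential formalism~\cite{CD,ADOT}. I show that in a convex theory this function exists globally, and that after subtracting the electrostatic potential it is subharmonic on every static black hole exterior. This is an instance of the fact that convex functions pull back to subharmonic functions under harmonic maps~\cite{Gordon}; the new point is that the required convexity holds even though the target space has indefinite signature. The associated flux inequality gives~\eqref{eqn:main}. Rotation is handled on maximal slices, following Sudarsky and Wald~\cite{SW}. The second result also uses the charged positive mass theorem, in the spirit of earlier work on Einstein-Maxwell~\cite{Chrusciel} and dilaton~\cite{GKLTT} theories.

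\bigskip

The paper is organized as follows. In~\secref{sec:setup} I describe the black holes under consideration, and in~\secref{sec:convex} the theories. The spherical solutions are analyzed in~\secref{sec:flows}. The first two results are derived in~\secref{sec:forces} and the third in~\secref{sec:repulsive}. Appendix~\ref{app:extensions} covers magnetic charges and black branes, and appendix~\ref{app:symmetric} verifies convexity for the supergravity examples.

\section{Stationary black holes} \label{sec:setup}

\subsection{The action and the long-range force}

I work in $d\ge4$ dimensions with the action used in~\cite{Heidenreich},
\begin{equation} \label{eqn:action}
S=\int d^dx\sqrt{-g}\,\biggl(\frac{R}{2\kappa_d^2}-\frac12 G_{ij}(\phi)\,\partial\phi^i\cdot\partial\phi^j-\frac12 f_{ab}(\phi)\,F^a\cdot F^b\biggr)\,,
\end{equation}
where $F^a\cdot F^b=\frac12F^a_{MN}F^{b\,MN}$. The matrices $G_{ij}$ and $f_{ab}$ are smooth and positive definite on the moduli space $\cM$, with inverses $G^{ij}$ and $f^{ab}$. Theta terms and Chern-Simons terms drop out of the equations used below when the magnetic field vanishes. For rotating solutions their absence is an assumption.

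From now on I choose units with $k_N=1$. The leading force between two distant, electrically charged objects at rest is $\cF_{12}/(V_{d-2}r^{d-2})$, where $V_{d-2}$ is the volume of the unit sphere and~\cite{Heidenreich}
\begin{equation} \label{eqn:force}
\cF_{12}=f^{ab}Q_{1a}Q_{2b}-G^{ij}\mu_{1i}\mu_{2j}-M_1M_2\,.
\end{equation}
Positive values are repulsive. Spins and higher multipoles contribute only at higher order in $1/r$.

\subsection{Equations of motion}

Write the exterior of a stationary black hole as $\mathbb{R}\times\Sigma$, with
\begin{equation}
ds^2=-N^2dt^2+g_{mn}(d\xi^m+\beta^mdt)(d\xi^n+\beta^ndt)\,,
\end{equation}
where $N>0$ and all fields are independent of $t$. Let $\nabla$ be the covariant derivative on $\Sigma$ and $K_{mn}$ its extrinsic curvature. Let $E^a$ and $B^a$ be the electric field and the magnetic two-form on $\Sigma$, and set $\Pi_a\df f_{ab}E^b$. I assume that
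\begin{equation} \label{eqn:slicing}
K^m_{\;m}=0\,,\qquad \beta^m\partial_m\phi^i=0\,.
\end{equation}
This holds for rotating solutions of the usual $t$--$\varphi$ symmetric form, where $\beta$ is a combination of commuting rotational symmetries with coefficients invariant under those rotations. Ergoregions are allowed.

By a \emph{static} solution I mean one with $\beta=0$, $B^a=0$ and $NE^a=\nabla\Phi^a$, where the potentials $\Phi^a$ are constant on each horizon component. No spatial symmetry is assumed.

Given~\eqref{eqn:slicing}, Gauss's law, the Einstein equation normal to $\Sigma$ and the scalar equations read
\begin{align}
\nabla\cdot\Pi_a&=0\,,\qquad
\frac{\nabla^2N}{N}=f^{ab}\Pi_a\cdot\Pi_b+K_{mn}K^{mn}+\frac{f_{ab}B^a\cdot B^b}{d-3}\,, \label{eqn:lapse}\\
\frac1N\nabla\cdot(N\nabla\phi^i)&+\Gamma^i_{\;jk}\nabla\phi^j\cdot\nabla\phi^k=\frac12G^{ij}\bigl(\partial_jf^{ab}\,\Pi_a\cdot\Pi_b+\partial_jf_{ab}\,B^a\cdot B^b\bigr)\,.
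\end{align}
It is convenient to combine $\psi\df\log N$ and $\phi^i$ into a single map $x=(\psi,\phi)$ from $\Sigma$ to
\begin{equation}
\cX\df\mathbb{R}\times\cM\,,\qquad ds^2_{\cX}=d\psi^2+G_{ij}\,d\phi^id\phi^j\,.
\end{equation}
I denote the inner product on $\cX$ by $\langle\cdot,\cdot\rangle$ and its covariant derivative by $D$. Define
\begin{equation}
w^{ab}(x)\df e^{2\psi}f^{ab}(\phi)\,,\qquad j_a\df\Pi_a/N\,,
\end{equation}
and for charge vectors $q,k$ abbreviate $w_{qk}\df w^{ab}q_ak_b$ and $f^{qk}\df f^{ab}q_ak_b$. The equations of motion become
\begin{equation} \label{eqn:EOM}
\nabla\cdot(Nj_a)=0\,,\qquad \frac1N\nabla^m(N\nabla_mx)=\frac12Dw^{ab}\,j_a\cdot j_b+\cS\,,
\end{equation}
where the left side of the second equation includes the connection on $\cX$, and
\begin{equation} \label{eqn:source}
\cS^\psi=K_{mn}K^{mn}+\frac{f_{ab}B^a\cdot B^b}{d-3}\,,\qquad \cS^i=\frac12G^{ij}\partial_jf_{ab}\,B^a\cdot B^b\,.
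\end{equation}
The source $\cS$ vanishes for static solutions. The quantity $\rho$ in~\eqref{eqn:main} is
\begin{equation} \label{eqn:rho}
\rho\df\int_\Sigma N\biggl(K_{mn}K^{mn}+\frac{f_{ab}B^a\cdot B^b}{d-3}\biggr)\ge0\,.
\end{equation}
Since the angular momentum is a surface integral of $K_{mn}$, it can be nonzero only if $\rho>0$.

\subsection{Boundary conditions}

I assume that $\Sigma$ has one asymptotically flat end, where $g_{mn}=\delta_{mn}+O(r^{3-d})$, $x\to x_\infty=(0,\phi_\infty)$, and
\begin{equation} \label{eqn:falloff}
\bigl(\nabla N,\ \nabla\phi^i,\ \Pi_a\bigr)=\bigl(M,\ G^{ij}\mu_j,\ Q_a\bigr)\,\frac{\hat r}{V_{d-2}\,r^{d-2}}+o(r^{2-d})\,.
\end{equation}
As usual, each further derivative costs a power of $1/r$, and $M$ is the ADM mass. In terms of the vector $v\df(M,G^{ij}\mu_j)$ at $x_\infty$,
\begin{equation} \label{eqn:Fv}
\Fself=f^{QQ}(\phi_\infty)-|v|^2\,.
\end{equation}

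The horizon is approached by compact hypersurfaces $S_\epsilon\subset\Sigma$, $\epsilon\to0$, which together with large spheres bound compact regions exhausting $\Sigma$. On $S_\epsilon$ the lapse tends to zero uniformly and $\phi$ stays in a compact set. The area of $S_\epsilon$ and the values of $|\nabla N|$, $|\nabla\phi|$, $|\Pi_a|$ on it stay bounded, and
\begin{equation} \label{eqn:horizonflux}
\oint_{S_\epsilon}\nabla N\;\longrightarrow\;\sigma=\sum_{\text{components}}\kappa A\,,
\end{equation}
with the normal pointing towards infinity. These are the standard properties of a smooth Killing horizon, degenerate or not.

\section{Convex theories} \label{sec:convex}

For tangent vectors $y,z$ at a point of $\cX$ and charge vectors $q,k$, define
\begin{align}
\cK(z,q;y,k)\df{}&-\langle R(y,z)z,y\rangle+\tfrac12D^2w_{qq}(y,y)-D^2w_{qk}(y,z)+\tfrac12D^2w_{kk}(z,z)\nonumber\\
&+\tfrac14\bigl(\langle Dw_{qq},Dw_{kk}\rangle-|Dw_{qk}|^2\bigr)\,, \label{eqn:Kdef}
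\end{align}
where $\langle R(y,z)z,y\rangle$ is the unnormalized sectional curvature of $\cX$ and $D^2$ is the Hessian. I call a theory \emph{convex} if $\cM$ is complete and simply connected and
\begin{equation} \label{eqn:convex}
\cK(z,q;y,k)\ge0\qquad\text{for all } y,z,q,k\,.
\end{equation}
The dependence on $\psi$ can be absorbed into $q$ and $k$, so this is a local condition on the couplings.

Setting $k=z=0$ shows that $w_{qq}$ is a convex function on $\cX$. For $q\neq0$ write $w_{qq}=e^{2U}$, so that $D^2w_{qq}=2w_{qq}(D^2U+2\,dU\otimes dU)$. The $\psi$ component of a vector does not enter $D^2U$ and can be chosen to make $dU$ vanish on it. Hence $w_{qq}$ is convex on $\cX$ if and only if $\log f^{qq}$ is convex on $\cM$.

To treat magnetic fields, which accompany any charged rotating black hole, I also need the gradient bound
\begin{equation} \label{eqn:gradient}
\bigl|u^i\partial_if_{ab}\,k^ak^b\bigr|\le\frac{2\,|u|}{\sqrt{d-3}}\,f_{ab}k^ak^b\qquad\text{for all } u^i,\ k^a\,.
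\end{equation}
It is not used for static solutions.

\subsection{Examples}

Suppose that $f^{ab}$ is diagonal with entries $e^{2u_a(\phi)}$, and let $w_a\df e^{2\psi+2u_a}$ and $t_a\df q_ay-k_az$. Then
\begin{align}
\cK={}&-\langle R(y,z)z,y\rangle+\frac12\sum_aD^2w_a(t_a,t_a)\nonumber\\
&+\sum_{a<b}w_aw_b\bigl(1+\langle Du_a,Du_b\rangle\bigr)(q_ak_b-q_bk_a)^2\,.
\end{align}
Therefore~\eqref{eqn:convex} holds if and only if $\cM$ has non-positive curvature, each $u_a$ is convex, and
\begin{equation} \label{eqn:cross}
\langle Du_a,Du_b\rangle\ge-1\qquad(a\ne b)\,.
\end{equation}
With one gauge field the last condition is empty. The gradient bound is $|Du_a|^2\le1/(d-3)$, which implies~\eqref{eqn:cross}.

For a dilaton with $G_{\phi\phi}=1/(2\kappa_d^2)$ and $f\propto e^{-\alpha\phi}$, the theory is convex for every $\alpha$. The gradient bound is $\alpha^2\le2/(d-2)$, which is saturated by the tree-level heterotic coupling. For two gauge fields, \eqref{eqn:cross} becomes $\alpha_1\alpha_2\ge-2(d-3)/(d-2)$. This is the threshold that Cremonini, Cveti\v{c}, Pope and Saha~\cite{CCPS} found to separate attraction from repulsion between different spherical extremal black holes, in the regimes that they could analyze.

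Non-diagonal examples are given in appendix~\ref{app:symmetric}. The theory is assumed to be convex throughout~\secref{sec:flows} and~\secref{sec:forces}.

\section{Spherically symmetric flows} \label{sec:flows}

Consider a static spherical black hole of charge $q$ with $\kappa A=c>0$. Define a radial coordinate by $d\tau=d\ell/(N\mathcal{A})$, where $\ell$ is proper distance and $\mathcal{A}$ is the area of the sphere. Then~\eqref{eqn:EOM} reduces to the motion of a particle on $\cX$,
\begin{equation} \label{eqn:radial}
x''=\tfrac12Dw_{qq}\,,
\end{equation}
where primes are covariant $\tau$ derivatives. The horizon is at $\tau=-\infty$, where
\begin{equation} \label{eqn:radialBC}
\psi-c\tau\to0\,,\qquad\phi\to\phi_h\,,\qquad x'\to c\,\partial_\psi\,.
\end{equation}
Conversely, a trajectory of this kind stopped at $\psi=0$ describes a spherical black hole with $v=x'$~\cite{Heidenreich}. In this section I study these trajectories for fixed $q$ and $c$ and varying $\phi_h$.

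\subsection{The flow fills the field space}

The force in~\eqref{eqn:radial} is $e^{2c\tau}$ times a smooth function of $(\psi-c\tau,\phi)$. Integrating twice from $-\infty$ therefore defines a contraction for sufficiently negative $\tau$. For each $\phi_h$ this gives a unique solution, depending smoothly on $\phi_h$. It differs from $(c\tau,\phi_h)$ by $O(e^{2c\tau})$, and this estimate can be differentiated in $\tau$ and $\phi_h$. We continue the solution to its maximal interval of existence.

Write $w=w_{qq}$ along the trajectory. We have $\psi''=w$ and the conservation law
\begin{equation} \label{eqn:energy}
|x'|^2=c^2+w\,.
\end{equation}
It follows that $c\le\psi'\le c+\sqrt w$ and $|\phi'|\le\sqrt w$. For $q\neq0$ the function $L=\log f^{qq}(\phi(\tau))$ satisfies
\begin{equation}
L''=D^2\log f^{qq}(\phi',\phi')+\tfrac12w\,|D\log f^{qq}|^2\ge0\,,\qquad L'(-\infty)=0\,,
\end{equation}
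so $L'\ge0$ and $(\sqrt w)'\ge\psi'\sqrt w$. This implies
\begin{equation}
|\phi'|\le\frac{(\sqrt w)'}{c}\,,\qquad \psi'-c\le\frac{\psi'\sqrt w}{c+\sqrt w}\le\frac{(\sqrt w)'}{c+\sqrt w}\,.
\end{equation}
Integrating from the horizon, we obtain
\begin{equation} \label{eqn:apriori}
\operatorname{dist}(\phi,\phi_h)\le\frac{\sqrt w}{c}\,,\qquad0\le\psi-c\tau\le\log\Bigl(1+\frac{\sqrt w}{c}\Bigr)\,,
\end{equation}
which also holds trivially for $q=0$.

I claim that $(\tau,\phi_h)\mapsto x$ is a diffeomorphism onto $\cX$. A constant variation $(\delta\tau,\delta\phi_h)$ defines a vector $y(\tau)$ along the trajectory, obeying
\begin{equation} \label{eqn:Jacobi}
y''=-R(y,x')x'+\tfrac12D_yDw_{qq}\,.
\end{equation}
Hence $(|y|^2)''=2|y'|^2+2\cK(x',q;y,0)\ge0$. At the horizon $(|y|^2)'\to0$ and $|y|^2\to c^2\delta\tau^2+|\delta\phi_h|^2$. So $y$ never vanishes for a nonzero variation, and the map is a local diffeomorphism.

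The map is also proper. Suppose that the images of a sequence $(\tau_n,\phi_{h,n})$ lie in a compact set. By~\eqref{eqn:apriori} and completeness of $\cM$, a subsequence converges to some $(\tau_*,\phi_*)$. Since $w$ is non-decreasing along each trajectory, \eqref{eqn:energy} and~\eqref{eqn:apriori} bound $\psi-c\tau$, $\phi$ and $x'$ uniformly for $\tau\le\tau_n$. The trajectory starting from $\phi_*$ inherits these bounds, so it extends beyond $\tau_*$. Finally, a proper local diffeomorphism is a covering map. Its domain is connected and $\cX$ is simply connected, which proves the claim.

The velocities $x'$ therefore define a smooth vector field $p(x)=p(x;q,c)$ on all of $\cX$, with
\begin{equation} \label{eqn:pprops}
|p|^2=c^2+w_{qq}\,,\qquad p^\psi\ge c\,,\qquad|p-c\,\partial_\psi|^2\le2w_{qq}\,.
\end{equation}
This vector field is the gradient of the Hamilton-Jacobi function
\begin{equation} \label{eqn:Wdef}
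\cW(x)\df c^2\tau+\int_{-\infty}^\tau w\,d\tau=c^2\tau+p^\psi-c\,.
\end{equation}
Indeed, $\cW'=|p|^2$ along the flow. For a variation with $\delta\tau=0$, \eqref{eqn:energy} gives $\langle p,y'\rangle=\frac12D_yw$, so $\langle p,y\rangle'=D_yw$. Since $\langle p,y\rangle\to0$ at the horizon, this integrates to $\langle p,y\rangle=D_y\cW$.

\subsection{A positive quadratic form}

The key object is the following quadratic form in a tangent vector $y$ and a charge vector $k$:
\begin{equation} \label{eqn:Hdef}
\cH(y,k)\df\langle y,D_yp\rangle-D_yw_{qk}+\tfrac12D_pw_{kk}\,.
\end{equation}
Any tangent vector extends along the flow to one of the variations $y(\tau)$ above, for which $y'=D_yp$. Holding $k$ fixed and using~\eqref{eqn:radial} and~\eqref{eqn:Jacobi}, we find
\begin{align}
\frac{d\cH}{d\tau}={}&|y'|^2-\langle R(y,p)p,y\rangle+\tfrac12D^2w_{qq}(y,y)-\langle y',Dw_{qk}\rangle-D^2w_{qk}(y,p)\nonumber\\
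&+\tfrac12D^2w_{kk}(p,p)+\tfrac14\langle Dw_{qq},Dw_{kk}\rangle\nonumber\\
={}&\bigl|y'-\tfrac12Dw_{qk}\bigr|^2+\cK(p,q;y,k)\,.
\end{align}
At the horizon $y$ and $p$ are bounded, while $y'$ and $Dw^{ab}$ tend to zero, so $\cH\to0$. By~\eqref{eqn:convex} we conclude that
\begin{equation} \label{eqn:Hpos}
\cH(y,k)\ge0\qquad\text{everywhere on }\cX\,.
\end{equation}
For example, Einstein-Maxwell theory with $q=1$ has $w=e^{2\psi}$, $p=\sqrt{c^2+w}$ and $\cH=w(y-pk)^2/p$.

\subsection{The extremal limit} \label{subsec:extremal}

Let $p_1$ and $p_2$ be the vector fields with parameters $(q_1,c_1)$ and $(q_2,c_2)$, and let $\cH_1$ be the form built from the first. Along the flow of $p_2$,
\begin{equation}
\frac{d}{d\tau}\bigl(\langle p_1,p_2\rangle-w_{q_1q_2}\bigr)=\cH_1(p_2,q_2)\ge0\,.
\end{equation}
By~\eqref{eqn:pprops} the bracket tends to $c_1c_2$ at the horizon, so it is at least $c_1c_2$ everywhere. Using $|p|^2=c^2+w_{qq}$, this is equivalent to
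\begin{equation} \label{eqn:Lipp}
|p_1-p_2|^2\le(c_1-c_2)^2+w_{kk}\,,\qquad k=q_1-q_2\,.
\end{equation}

In particular, $p(x;q,c)$ converges uniformly to a continuous vector field $p_0(x;q)$ as $c\to0$. By~\eqref{eqn:apriori} and~\eqref{eqn:Wdef}, $\cW-p^\psi=c(c\tau-1)$ tends to zero locally uniformly. Hence $\cW$ converges to a $C^1$ function $\cW_0=p_0^\psi$ with gradient $p_0$. Since $\partial_\psi\cW_0=\cW_0$,
\begin{equation} \label{eqn:W0}
\cW_0=e^\psi\Mext(q,\phi)\,,
\end{equation}
where $\Mext$ is the limiting mass of the spherical black holes as $\kappa A\to0$. Rescaling $\tau$ shows that $\Mext(\lambda q,\phi)=\lambda\Mext(q,\phi)$ for $\lambda>0$. The limit of~\eqref{eqn:Lipp} is
\begin{equation} \label{eqn:LipM}
\bigl|\Mext(q+k)-\Mext(q)\bigr|^2+\bigl|D\Mext(q+k)-D\Mext(q)\bigr|^2\le f^{kk}\,.
\end{equation}

Later I will need to replace $\Mext$ by a function linear in the charge. Given a charge $Q$, convolve $\Mext$ in $q$ with a smooth probability density of width $\delta$, and let $W^a(\phi)$ be the $q_a$ derivative of the result at $q=Q$. Taking difference quotients in~\eqref{eqn:LipM} gives
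\begin{equation} \label{eqn:calibration}
(k\cdot W)^2+|D(k\cdot W)|^2\le f^{kk}\qquad\text{for all }k\,.
\end{equation}
Homogeneity and~\eqref{eqn:LipM} give $\Mext((1+t)Q-k)=(1+t)\Mext(Q-k)+O(t|k|)$. Averaging over $k$ and letting $t\to0$, we obtain
\begin{equation} \label{eqn:QW}
Q\cdot W(\phi)=\Mext(Q,\phi)+O(\delta)\,.
\end{equation}
The functions $W^a$ are $C^1$. On any compact subset of $\cM$ we may take them to be smooth, by approximating them in $C^1$ and multiplying by $1-\delta$. This preserves~\eqref{eqn:calibration} and~\eqref{eqn:QW}.

\section{Long-range forces} \label{sec:forces}

\subsection{A sum rule}

Now take an arbitrary stationary black hole as in~\secref{sec:setup}. For any $q$ and any $c>0$, define a current on $\Sigma$ by
\begin{equation} \label{eqn:current}
\cJ_m\df N\bigl(\langle p(x),\nabla_mx\rangle-w^{ab}q_a\,j_{bm}\bigr)\,.
\end{equation}
Differentiating and using~\eqref{eqn:EOM} produces exactly the three terms of~\eqref{eqn:Hdef}, together with the source:
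\begin{equation} \label{eqn:divJ}
\nabla\cdot\cJ=N\sum_m\cH(\nabla_mx,j_m)+N\langle p,\cS\rangle\,,
\end{equation}
where the sum is over an orthonormal frame of $\Sigma$.

By~\eqref{eqn:falloff}, the flux of $\cJ$ at infinity is $\langle p(x_\infty),v\rangle-f^{qQ}$. On $S_\epsilon$ we have $p=c\,\partial_\psi+O(N)$ by~\eqref{eqn:pprops}, and $w^{ab}=O(N^2)$, while $N\nabla x=(\nabla N,N\nabla\phi)$ and $Nj_a=\Pi_a$ are bounded. The flux through $S_\epsilon$ therefore tends to $c\sigma$ by~\eqref{eqn:horizonflux}. We obtain the sum rule
\begin{equation} \label{eqn:sumrule}
\langle p(x_\infty),v\rangle-f^{qQ}(\phi_\infty)=c\,\sigma+\int_\Sigma N\Bigl(\sum_m\cH(\nabla_mx,j_m)+\langle p,\cS\rangle\Bigr)\,.
\end{equation}
By~\eqref{eqn:force}, the left side is $-\cF_{12}$ for the pair consisting of the given black hole and the spherical black hole with parameters $(q,c)$.

The first term in the integrand is non-negative by~\eqref{eqn:Hpos}, and the second is absent for static solutions. If $\cS\neq0$, assume the gradient bound~\eqref{eqn:gradient}. The same bound then holds for $f^{ab}$, so along the spherical flow
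\begin{equation}
|\phi''|=\tfrac12e^{2\psi}|Df^{qq}|\le\frac{w}{\sqrt{d-3}}=\frac{\psi''}{\sqrt{d-3}}\,.
\end{equation}
Integrating from the horizon, the component of $p$ along $\cM$ has length at most $(p^\psi-c)/\sqrt{d-3}$. Applying~\eqref{eqn:gradient} once more,
\begin{equation}
\tfrac12\bigl|p^i\partial_if_{ab}\,B^a\cdot B^b\bigr|\le(p^\psi-c)\,\frac{f_{ab}B^a\cdot B^b}{d-3}\,.
\end{equation}
Together with $p^\psi\ge c$ and~\eqref{eqn:source}, this gives $\langle p,\cS\rangle\ge c\,\cS^\psi$. In both cases, therefore,
\begin{equation} \label{eqn:mutual}
\langle p(x_\infty),v\rangle-f^{qQ}(\phi_\infty)\ge c\,(\sigma+\rho)\,.
\end{equation}

\subsection{Self-attraction}

Set $q=Q$ in~\eqref{eqn:mutual}. The Cauchy-Schwarz inequality and~\eqref{eqn:pprops} give
\begin{equation}
|v|\sqrt{f^{QQ}+c^2}\ \ge\ f^{QQ}+c\,(\sigma+\rho)\qquad\text{for all }c>0\,.
\end{equation}
Choosing $c=\sigma+\rho$, or letting $c\to0$ if this vanishes, we find $|v|^2\ge f^{QQ}+(\sigma+\rho)^2$. By~\eqref{eqn:Fv},
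\begin{equation} \label{eqn:result}
\Fself\le-(\sigma+\rho)^2\,,
\end{equation}
which is~\eqref{eqn:main}. No black hole in this class is self-repulsive, and a black hole is strictly self-attractive if it has a non-degenerate horizon component or nonzero angular momentum.

The bound is sharp. Static spherical black holes saturate it by~\eqref{eqn:spherical}. For a vacuum black hole, integrating~\eqref{eqn:lapse} gives $M=\sigma+\rho$, so Kerr and Myers-Perry black holes and black rings saturate it at any spin. For charged rotating black holes, \eqref{eqn:result} constrains solutions that are generally not known in closed form, even in Einstein-Maxwell theory when $d>4$.

\subsection{Quasiextremal black holes} \label{subsec:quasi}

For a static black hole with $\sigma=0$, \eqref{eqn:result} gives only $\Fself\le0$. To show that the force vanishes I first bound the mass from both sides. In this subsection the solution is static, the horizon is connected, and $\Sigma$ is spin (automatic for orientable $\Sigma$ when $d=4$). We set $\Phi^a=0$ on the horizon.

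\subsubsection*{Upper bound on the mass}

In the static case $\cJ=N\nabla s$ with $s\df\cW(x)-q\cdot\Phi$, so~\eqref{eqn:divJ} says that $\nabla\cdot(N\nabla s)\ge0$. Near the horizon $\cW=c\psi+O(1)\to-\infty$. By the maximum principle, $s$ is bounded above by its value at infinity. Letting $c\to0$ at a fixed point of $\Sigma$ and using~\eqref{eqn:W0},
\begin{equation}
N\Mext(q,\phi)-q\cdot\Phi\le\Mext(q,\phi_\infty)-q\cdot\Phi_\infty\,.
\end{equation}
The left side tends to zero at the horizon, so $q\cdot\Phi_\infty\le\Mext(q,\phi_\infty)$. On the other hand, $\nabla N-\Phi^a\Pi_a$ is divergence free by~\eqref{eqn:lapse}, which gives the Smarr formula $M=\sigma+Q\cdot\Phi_\infty$. Hence
\begin{equation} \label{eqn:upper}
M\le\Mext(Q,\phi_\infty)+\sigma\,.
\end{equation}

\subsubsection*{Lower bound on the mass}

I use the positive mass theorem with charged matter, proved in~\cite{GHHP,BC} for $d=4$ and in Theorems 2 and 3 of~\cite{Raulot} for $d\ge5$. In the present normalization it reads as follows.\footnote{The electric field and the mass of~\cite{Raulot} are $\cE/(d-3)$ and $M/[(d-3)V_{d-2}]$.} Let $(\Sigma,g)$ be a complete spin manifold of dimension $d-1$, possibly with a compact minimal boundary, having an asymptotically flat end of mass $M$ and arbitrary other ends. Let $\cE$ be a smooth vector field satisfying
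\begin{equation} \label{eqn:DEC}
\frac{d-3}{d-2}\,R_g\ge|\cE|^2+2\,|\nabla\cdot\cE|\,.
\end{equation}
Suppose that in the asymptotically flat end $\cE=O(r^{2-d})$, $\nabla\cE=O(r^{1-d})$, and $R_g$ and $\nabla\cdot\cE$ are integrable. Then $M\ge\oint_\infty\cE$.

A static exterior is a manifold of this kind: a non-degenerate horizon is a totally geodesic boundary of $\Sigma$, and a degenerate horizon lies at infinite distance. The Hamiltonian constraint is
\begin{equation}
\frac{d-3}{d-2}\,R_g=|\nabla\phi|^2+f^{ab}\Pi_a\cdot\Pi_b\,.
\end{equation}
Take $\cE\df W^a(\phi)\Pi_a$, with $W^a$ as in~\secref{subsec:extremal}, and define $Y\ge0$ by $Y^2\df f^{ab}\Pi_a\cdot\Pi_b-|\cE|^2$. By Gauss's law, $\nabla\cdot\cE=\partial_iW^a\,\nabla\phi^i\cdot\Pi_a$. Applying~\eqref{eqn:calibration} to each frame component $k_a=\Pi_{am}$, and then the Cauchy-Schwarz inequality, gives $|\nabla\cdot\cE|\le|\nabla\phi|\,Y$. Therefore
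\begin{equation} \label{eqn:slack}
\frac{d-3}{d-2}\,R_g-|\cE|^2-2\,|\nabla\cdot\cE|\ \ge\ \bigl(|\nabla\phi|-Y\bigr)^2\,.
\end{equation}
The theorem gives $M\ge Q\cdot W(\phi_\infty)$. Letting $\delta\to0$ in~\eqref{eqn:QW} and combining with~\eqref{eqn:upper},
\begin{equation} \label{eqn:twosided}
\Mext(Q,\phi_\infty)\le M\le\Mext(Q,\phi_\infty)+\sigma\,.
\end{equation}

\subsubsection*{Vanishing of the force}

As in~\cite{Heidenreich}, quasiextremal solutions include singular limits of smooth ones. Precisely, consider a sequence of smooth static solutions with $\sigma_n\to0$, such that $(M,Q,\mu,\phi_\infty)$ converge and the falloff conditions at infinity hold uniformly in $n$. A smooth zero-temperature black hole corresponds to a constant sequence. I claim that $\Fself=0$ in the limit.

For the $n$th solution choose $W^a$ with $\delta=1/n$. By~\eqref{eqn:QW} and~\eqref{eqn:twosided},
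\begin{equation} \label{eqn:saturate}
M_n-Q_n\cdot W_n(\phi_{\infty,n})\to0\,.
\end{equation}
By~\eqref{eqn:calibration}, the $W^a_n$ are uniformly bounded and uniformly Lipschitz near $\phi_\infty$. Thus, as $r$ and $n$ both become large, \eqref{eqn:falloff} gives
\begin{equation}
V_{d-2}\,r^{d-2}\bigl(|\nabla\phi|-Y\bigr)\ \longrightarrow\ \sqrt{G^{ij}\mu_i\mu_j}-\sqrt{f^{QQ}-M^2}\,.
\end{equation}
Suppose that $\Fself\ne0$. Then this limit is nonzero, so there are constants $r_0,b>0$ such that the right side of~\eqref{eqn:slack} exceeds $b\,r^{4-2d}$ for all $r>r_0$ and all large $n$.

This leaves room to add charge. Let $h(r)$ be a smooth function that vanishes for $r\le r_0$ and equals $1-(r_0/r)^{d-3}$ for $r\ge2r_0$, and replace $\cE$ by
\begin{equation}
\tilde\cE=\cE+\eta\,\frac{h(r)\,\nabla r}{V_{d-2}\,r^{d-2}}\,.
\end{equation}
Since $g_{mn}=\delta_{mn}+O(r^{3-d})$, both $|\cE|^2$ and $\nabla\cdot\cE$ change by $O(\eta\,r^{4-2d})$, uniformly in $n$, and only where $r>r_0$. So for some $\eta>0$ independent of $n$, $\tilde\cE$ still satisfies~\eqref{eqn:DEC}. The positive mass theorem now gives $M_n\ge Q_n\cdot W_n(\phi_{\infty,n})+\eta$, contradicting~\eqref{eqn:saturate}. We conclude that
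\begin{equation}
M=\Mext(Q,\phi_\infty)\,,\qquad\Fself=0
\end{equation}
for every static quasiextremal black hole in this class, whatever its shape.

\section{Self-repulsive black holes} \label{sec:repulsive}

The spherical formula~\eqref{eqn:spherical} holds for arbitrary couplings, so one might hope to dispense with convexity. I now show that this is impossible.

Take $d=4$, one gauge field, and four moduli $(u,\vec\chi)\in\mathbb{R}\times\mathbb{R}^3$ with the flat metric $\gamma(u)\,du^2+d\vec\chi^{\,2}$. Let $f$ depend only on $u$ and $|\vec\chi|$. Consider a static solution of charge $Q=4\pi$ of the form
\begin{equation}
ds^2=-\frac{\Delta}{R^2}\,dt^2+\frac{R^2}{\Delta}\,dr^2+R^2d\Omega_2^2\,,\qquad u=u(r)\,,\qquad\vec\chi=\chi(r)\,\hat n\,,
\end{equation}
where $\Delta$ and $R$ are functions of $r$ and $\hat n$ is the position on the unit sphere. The metric is spherically symmetric but the moduli are not, so~\eqref{eqn:spherical} does not apply.

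Maxwell's equations are solved by a radial field with $|\Pi|=1/R^2$. With primes now denoting $r$ derivatives, the Einstein equations are equivalent to
\begin{equation} \label{eqn:hedgehogE}
\frac{R''}{R}=-\gamma\,u'^2-\chi'^2\,,\qquad\Delta''=2-4\chi^2\,,\qquad\Bigl[R^2\Bigl(\frac{\Delta}{R^2}\Bigr)'\Bigr]'=\frac{2}{fR^2}\,,
\end{equation}
and the $\vec\chi$ equation is
\begin{equation} \label{eqn:hedgehogS}
(\Delta\chi')'-2\chi=\frac{1}{2R^2}\,\frac{\partial(1/f)}{\partial\chi}\,.
\end{equation}
Wherever $u'\ne0$, the $u$ equation follows from these by the contracted Bianchi identity.

I choose the solution first and read off the couplings. For constants $\epsilon$ and $C$, let
\begin{gather}
u=\frac1r\,,\qquad\chi=\epsilon\,\frac{r+2}{r^3}\,,\qquad R^2=r^2-\frac14\,,\nonumber\\
\Delta=r^2-2r+C-4\epsilon^2\Bigl(\frac{1}{6r^2}+\frac{1}{3r^3}+\frac{1}{5r^4}\Bigr)\,. \label{eqn:hedgehog}
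\end{gather}
The second equation in~\eqref{eqn:hedgehogE} holds, and so does the first if
\begin{equation}
\gamma(u)=\frac{4}{(4-u^2)^2}-4\epsilon^2u^2(1+3u)^2\,.
\end{equation}
Next, define two rational functions of $u=1/r$ by
\begin{equation}
P_0\df\frac{R^2}{2}\Bigl[R^2\Bigl(\frac{\Delta}{R^2}\Bigr)'\Bigr]'\,,\qquad P_1\df R^2\biggl[\frac{(\Delta\chi')'}{\chi}-2\biggr]\,,
\end{equation}
and take the gauge coupling to be
\begin{equation}
\frac1f=P_0(u)\exp\biggl[\frac{P_1(u)}{P_0(u)}\Bigl(\vec\chi^{\,2}-\epsilon^2u^4(1+2u)^2\Bigr)\biggr]\,.
\end{equation}
On the solution $1/f=P_0$ and $\partial_\chi(1/f)=2\chi P_1$, so the remaining equations hold.

We must check that the couplings are regular, especially in the vacuum $u=0$, $\vec\chi=0$. Expanding at large $r$ gives $P_0=C+\frac14+O(u)$ and
\begin{equation}
(\Delta\chi')'=\epsilon\Bigl(\frac{2}{r^2}+\frac{4}{r^3}+O(r^{-4})\Bigr)=2\chi+O(r^{-4})\,,
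\end{equation}
so neither $P_0$ nor $P_1$ has a pole at $u=0$. Their only other possible poles are at $u=\pm2$ and $u=-\frac12$. At $\epsilon=0$ and $C=1$,
\begin{equation}
P_0=\frac{20-16u+5u^2}{16-4u^2}\,,
\end{equation}
which is positive for $|u|<2$. Hence, for small $\epsilon$ and $C-1$, the functions $\gamma$, $P_0$, $P_1$ are analytic on $-\frac14\le u\le\frac32$, with $\gamma,P_0>0$. We extend them smoothly to all $u$, keeping $\gamma$ and $P_0$ positive and making $\gamma$ constant at large $|u|$. This defines a theory of the form~\eqref{eqn:action} with a complete flat moduli space.

For small $\epsilon$, $\Delta$ is strictly convex on $r\ge\frac23$, with a minimum near $r=1$. The minimum value is $C-C_*$, where
\begin{equation}
C_*=1+\tfrac{14}{5}\,\epsilon^2+O(\epsilon^4)\,.
\end{equation}
For $1<C\le C_*$, the largest zero of $\Delta$ lies near $r=1$ and is a horizon of nonzero area. It is degenerate for $C=C_*$ and non-degenerate otherwise. All fields are analytic across it in ingoing coordinates.

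From~\eqref{eqn:falloff} we read off $M=4\pi$, $G^{ij}\mu_i\mu_j=(4\pi)^2/4$ and $f^{QQ}=(4\pi)^2(C+\frac14)$. The field $\vec\chi$ falls off as $1/r^2$ and carries no scalar charge. Thus
\begin{equation}
\Fself=(4\pi)^2\,(C-1)>0\,.
\end{equation}
Each choice of $\epsilon\neq0$ and $C$ in this range gives a two-derivative theory containing a smooth, static, self-repulsive black hole. The only hypothesis that fails is the convexity of $\log(1/f)$; for instance, $P_1=-2R^2<0$ at a degenerate horizon. I make no claim that these black holes are stable.

\bigskip

To summarize, the bound~\eqref{eqn:main} rests on (1) the action~\eqref{eqn:action}, (2) the convexity condition~\eqref{eqn:convex} and, for rotating solutions, (3) the slicing~\eqref{eqn:slicing} and the gradient bound~\eqref{eqn:gradient}. The vanishing of the force for static quasiextremal black holes also uses a connected horizon and a spin structure. The example above shows that (2) cannot simply be dropped, though it may not be the weakest sufficient condition. I have not determined whether the gradient bound is needed, or whether a convex theory can have static solutions for which~\eqref{eqn:main} is strict.

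\appendix

\section{Magnetic charges and black branes} \label{app:extensions}

In $d=4$ a black hole can carry magnetic charge, which adds a Coulomb term to~\eqref{eqn:force}. The magnetic field is then dual to a divergence-free vector, and its contribution to~\eqref{eqn:source} is $\frac12D(e^{2\psi}f_{ab})\,B^a\cdot B^b/N^2$. This has the same form as the electric term in~\eqref{eqn:EOM}. We can therefore absorb it by doubling the fields,
\begin{equation}
\Pi_a\to(\Pi_a,B^a)\,,\qquad f^{ab}\to\operatorname{diag}(f^{ab},f_{ab})\,,
\end{equation}
and imposing the same boundary conditions on $B^a$ as on $\Pi_a$. The doubled matrix also gives the correct force between dyons~\cite{Heidenreich}. If the doubled theory is convex, the derivation of~\eqref{eqn:result} applies to static and rotating dyons alike, with $\rho=\int NK_{mn}K^{mn}$. For a single dilaton this requires $\alpha^2\le1$.

Next consider a static black $(p-1)$-brane, electrically charged under $p$-form gauge fields, where $p$ now denotes the worldvolume dimension. Assume that it is uniform and isotropic along its worldvolume, with no symmetry in the transverse directions. Reducing on a worldvolume torus gives a static black hole in $d-p+1$ dimensions with one extra modulus. Up to an overall constant, the metric on its field space $\cX$ is
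\begin{equation}
d\psi_p^2+\frac{p(d-p-2)}{d-2}\,\kappa_d^2\,G_{ij}\,d\phi^id\phi^j+d\lambda^2\,,\qquad w^{ab}\propto e^{2\psi_p}f^{ab}\,.
\end{equation}
Here $e^{\psi_p}$ is the worldvolume volume element, and $\lambda$ measures the ratio of its temporal and spatial scale factors. The flat direction $\lambda$ does not enter $\cK$, and overall constants can be absorbed into $q$ and $k$. The reduced theory is therefore convex when~\eqref{eqn:convex} holds with $G_{ij}$ rescaled as shown.

The reduction preserves the long-range force per unit volume, see \S4.4.1 of~\cite{Heidenreich}. Hence, for a connected horizon with temperature $T$ and entropy density $s$, the coefficient of the pressure between two parallel copies obeys
\begin{equation}
\mathcal{P}_{\rm self}\le-\frac{d-p-1}{d-p-2}\,\kappa_d^2\,(Ts)^2\,,
\end{equation}
with equality in the spherical case. It vanishes for quasiextremal branes under the hypotheses of~\secref{subsec:quasi}.

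\section{Symmetric moduli spaces} \label{app:symmetric}

In maximal and half-maximal supergravity in $d\ge5$, the symmetry algebra of the theory reduced on a circle is graded by the radion, $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Let $\theta$ be the Cartan involution, $\mathfrak g_0=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition, and $b$ the invariant form defined by the kinetic terms. Write $X\cdot X'\df-b(X,\theta X')$ for the associated positive inner product.

Then $\cX$ is the symmetric space of $\mathfrak g_0$, which is complete and simply connected with tangent space $\mathfrak p$. The electric charges lie in $\mathfrak g_1$, and at the point $\exp y$ we have $w_{qk}=q\cdot e^{2T_y}k$, where $T_y=\operatorname{ad}y$. By homogeneity it suffices to evaluate $\cK$ at the origin. There
\begin{equation}
\langle R(y,z)z,y\rangle=-|[y,z]|^2\,,\qquad D_yw=2T_y\,,\qquad D^2w(y,z)=2\{T_y,T_z\}\,.
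\end{equation}
Define $\nu\in\mathfrak k$ by $Z\cdot\nu=k\cdot T_Zq$ for all $Z\in\mathfrak k$, and let $T_I$ correspond to an orthonormal basis of $\mathfrak p$. Completing squares in~\eqref{eqn:Kdef} gives
\begin{align}
\cK&=\bigl|[z,y]+\nu\bigr|^2+2\,|T_yq-T_zk|^2+\mathcal{C}\,,\\
\mathcal{C}&\df\sum_I\bigl[(q\cdot T_Iq)(k\cdot T_Ik)-(q\cdot T_Ik)^2\bigr]-|\nu|^2\,.
\end{align}
For $Z\in\mathfrak g_0$ we have $b(Z,[q,\theta k])=-k\cdot T_Zq$. Expanding in bases of $\mathfrak p$ and $\mathfrak k$, it follows that
\begin{equation}
\mathcal{C}=b\bigl([q,\theta q],[k,\theta k]\bigr)-b\bigl([k,\theta q],[q,\theta k]\bigr)=b\bigl([[q,\theta q],k]-[[k,\theta q],q],\ \theta k\bigr)\,.
\end{equation}
This vanishes by the Jacobi identity, because $[q,k]=0$. Hence $\cK\ge0$, and the results for static, purely electric black holes apply to these theories.

\end{document}
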